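\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Hunting a rabbit approximately: a quadratic hardness gap and short strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{Hunters and Rabbit} game, a team of hunters shoots at vertices of a graph $G$ in order to hit an invisible rabbit that moves along one edge per round. The size of a smallest team that is sure to succeed is the \emph{hunting number} $h(G)$. Computing it is PSPACE-complete, but this leaves open how well it can be approximated. \\
Our main result is that, for every fixed $k\ge10$, it is NP-hard to distinguish $h(G)\le 10k$ from $h(G)>k^2$, even for simple bipartite graphs. Thus, unless P$\,=\,$NP, the hunting number has no constant-factor approximation, even if the degree of the running time may depend on $h(G)$. The same construction excludes the ratio $(\log n)^{1/3-\varepsilon}$ on graphs of order $n$, unless NP has quasi-polynomial algorithms. \\
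In the other direction, we prove that $14\,h(G)$ hunters always win within $O(n^2)$ rounds, although $h(G)$ hunters may need superpolynomially many. For large $k$, the gap problem above is therefore NP-complete. Finally, we approximate $h(G)$ within a factor $O(\log^{3/2}n)$. All these results also hold when the rabbit is allowed to rest.
\end{abstract}
\maketitle

\section{Introduction}

A rabbit hides at an unknown vertex of a graph $G$. In every round, each hunter shoots at an arbitrary vertex, and a rabbit that is not hit must move along an edge. The hunters see nothing, so they win only if their shots hit every possible rabbit. The least number of hunters who can win is the \emph{hunting number} $h(G)$. For example, one hunter wins on a path. Hence two win on a cycle: one keeps shooting at the same vertex while the other deals with the remaining path. If every vertex carries a loop, the rabbit may also rest, and $h(G)$ is then called the inspection number \cite{BL} or the firefighter number \cite{ASS}.

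The graphs on which one hunter wins were determined in \cite{BW,Has}. Larger teams were first studied in \cite{AFGP}, where $h(G)$ is bounded by the pathwidth plus one and the question of its complexity is raised. Trees can have logarithmic hunting number \cite{GM}, and the value for hypercubes is computed in \cite{BG}. The hunting number can be far below the pathwidth: there are trees of arbitrarily large pathwidth on which two hunters win \cite{DFGN}. The reason is that the rabbit is slow, so a long path can be left unguarded for a while.

Ben-Ameur, Gahlawat and Maddaloni \cite{BGM} proved that computing $h(G)$ is NP-hard, and that so is approximating it within an \emph{additive} error $O(n^{1-\varepsilon})$. Under a time limit of $l$ rounds they gave an $l$-factor approximation. Althoetmar, Schade and Sch\"urenberg \cite{ASS} independently proved NP-hardness, and showed that shortest winning strategies can have superpolynomial length. Recently, Ben-Ameur and Maddaloni \cite{BM} showed that the problem is PSPACE-complete. All these reductions use an unbounded number of hunters, and none excludes an approximation ratio of $1.01$.

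The game belongs to the family of graph searching games, whose classical members describe treewidth and pathwidth. Bonnet \cite{Bon} has just proved that these two widths are NP-hard to approximate within any constant factor, and one may expect such hardness to carry over to graphs of unbounded hunting number. However, both widths can be computed in linear time when they are bounded \cite{Bod}, and treewidth $w$ can be approximated within a factor $O(\sqrt{\log w})$ \cite{FHL}. We show that the hunting number behaves very differently.

\smallskip
\noindent\textbf{Contributions and paper organization.}\\
Our main result (Theorem \ref{th:main}) is that, for every fixed $k\ge 10$, it is NP-hard to distinguish graphs with $h(G)\le10k$ from graphs with $h(G)>k^2$. So even the ratio $o(h(G))$ is out of reach, already for graphs of bounded hunting number. Letting $k$ grow excludes the ratio $(\log n)^{1/3-\varepsilon}$, unless NP has quasi-polynomial algorithms (Corollary \ref{cor:hard}).

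Two positive results show that this hardness is of the right kind. First, $14\,h(G)$ hunters can always win within $3n^2+5n$ rounds (Theorem \ref{th:short}). Thus the long strategies of \cite{ASS} and the PSPACE-hardness of \cite{BM} both disappear when the team is enlarged by a constant factor, and our gap problem is NP-complete for large $k$. Second, $h(G)$ can be approximated within a factor $O(\log^{3/2}n)$ (Theorem \ref{th:approx}).

Several ingredients come from earlier work. Long paths serve as fuses in \cite{ASS,BL,DFGN,SS}. Lower bounds on binary trees through signed sums of powers of two appear in \cite{ASS,GM}. Amplifying a gap by nesting instances at separated time scales is in the spirit of the hardness proof for machine minimization in \cite{CN}. The uncrossing step in Section 5 is that of Bienstock and Seymour \cite{BS}.

Section 2 fixes the notation and Section 3 collects three preliminary lemmas. The hardness results are proved in Section 4. Short strategies are the subject of Section 5, and the approximation algorithm is given in Section 6. Section 7 lists open questions.

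\section{Notation and some terminology}

Graphs are finite and undirected. They may have loops, and every vertex of an input graph has a neighbor, possibly itself. A graph is \emph{reflexive} if every vertex has a loop. We write $N(S)$ for the set of vertices with a neighbor in $S$, and $[n]=\{1,\dots,n\}$. Two sets are \emph{fully connected} if all edges between them are present.

A \emph{strategy} with $k$ hunters is a sequence $(W_t)_{t\ge1}$ of sets of at most $k$ vertices. The \emph{rabbit territory} is given by $R_1=V(G)\setminus W_1$ and $R_t=N(R_{t-1})\setminus W_t$. The strategy \emph{wins within $l$ rounds} if $R_l=\emptyset$. We denote by $h(G,l)$ the least number of hunters who can win within $l$ rounds, so that $h(G)=\min_l h(G,l)$.

A \emph{period} is a nonempty finite set of consecutive rounds. A walk $(v_t)_{t\in I}$ on a period $I$ is \emph{safe} if $v_t\notin W_t$ for all $t\in I$. A subgraph $H$ is \emph{cleared during $I$} if no safe walk on $I$ stays inside $H$. If $H$ is reflexive, each of its vertices must then be shot during $I$. Since a strategy is a fixed sequence, we may use future shots when we construct a safe walk.

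The simple bipartite graph $B_G$ has two copies $V$ and $V'$ of $V(G)$ as its sides, and has the edges $uv'$ and $u'v$ for every edge $uv$ of $G$.

\section{Preliminary results}

The first lemma will let us remove loops at the end of the reduction.

\begin{lemma}[{\cite[Lemma 3.2]{BGM}}]\label{lem:bip}
For every graph $G$, $h(B_G)=h(G)$.
\end{lemma}

Deciding whether two strings have a common subsequence containing every letter is NP-hard \cite{Dvo,Jia}. We need a gap version.

\begin{lemma}\label{lem:strings}
There is a constant $\gamma>0$ for which the following problem is NP-hard. Given two strings $\sigma_1,\sigma_2$ of length at most $3\nu$ over an alphabet $\Sigma$ of $\nu$ letters, distinguish between:
\begin{itemize}
\item \emph{yes-instances}: some common subsequence contains every letter exactly once;
\item \emph{no-instances}: every common subsequence misses more than $\gamma\nu$ letters.
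\end{itemize}
\end{lemma}
\begin{proof}
Consider 3-CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\varepsilon>0$, it is NP-hard to distinguish the satisfiable ones from those in which every assignment violates at least an $\varepsilon$ fraction of the clauses \cite{Fei}.

Let the variables be $1,\dots,n$. The letters are the $5n/3$ clauses and separators $\#_0,\dots,\#_n$. Let $P_v$ and $N_v$ list the clauses in which $v$ occurs positively and negatively, and put
\[
\sigma_1=\#_0P_1N_1\#_1\cdots P_nN_n\#_n,\qquad \sigma_2=\#_0N_1P_1\#_1\cdots N_nP_n\#_n .
\]
Both strings have length $6n+1\le3\nu$. Given a satisfying assignment, keep all separators, keep $P_v$ or $N_v$ according to the value of $v$, and delete repetitions. This gives a yes-instance.

Conversely, let a common subsequence miss $u$ letters. Call $v$ \emph{intact} if $\#_{v-1}$ and $\#_v$ are both present. The letters between them then all come from $P_v$ or all come from $N_v$, and we set $v$ accordingly. At most $2u$ variables are not intact. A violated clause is either missing or contains such a variable, so at most $11u$ clauses are violated. As $\nu\le4n$, we can take $\gamma=\varepsilon/30$.
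\end{proof}

From here to the end of the construction in Section 4, all graphs are reflexive and loops are not mentioned. The \emph{cone} $\widehat H$ is obtained from $H$ by adding a vertex, the \emph{apex}, adjacent to all of $H$. A \emph{session} of $\widehat H$ is a period during which $H$ is cleared and the apex is shot in every round.

\begin{lemma}\label{lem:cone}
If a period $I$ contains no session of $\widehat H$, then there is a safe walk on $I$ inside $\widehat H$ that is at the apex whenever the apex is not shot.
\end{lemma}
\begin{proof}
On each maximal subperiod of $I$ in which the apex is always shot, there is a safe walk inside $H$. Join these walks through the apex.
\end{proof}

In particular, a period during which a cone is cleared contains a session of that cone. Also, with $K$ hunters, at most $K$ cones have a session containing a given round.

\section{On the hardness of approximating $h(G)$}

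Fix an integer $k\ge2$ and an instance $(\sigma_1,\sigma_2)$ of the problem in Lemma \ref{lem:strings}, and put $K=k^2$. We describe an operation $F\mapsto F'$ on graphs. For a yes-instance it costs only five more hunters, beyond a fixed reserve. For a no-instance it costs $k$ more. Applying it $k$ times will give the theorem.

The idea is as follows. The graph $F'$ contains many copies of $F$, grouped into \emph{jobs} that are labeled by letters. It also contains two \emph{lines}, spelling $\sigma_1$ and $\sigma_2$, which the rabbit must not be allowed to cross. Blocking a line takes $k$ hunters. A team that cannot spare them while clearing a copy of $F$ must let the rabbit advance on both lines. The lines are shaped so that a job can be done only while the rabbit is in a piece bearing the same letter. Doing all the jobs therefore spells a common subsequence. A \emph{timer} denies the hunters the time to push the rabbit back.

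\medskip
\noindent\textbf{Timers.}
Let $D$ be the least positive integer with
\begin{equation}\label{eq:D}
2^D\ge 20K\big((2D+3)^{12k+1}+1\big),
\end{equation}
so $D=O(k\log k)$. Given a positive integer $t_0$, put $t_j=4^jt_0$ and $\Lambda=4t_D$.

Let $Y_0$ be a single vertex. The rooted tree $Y_j$ consists of a first and a second copy of $Y_{j-1}$ and a new root. The new root is adjacent to the root of the second copy, and is joined to the root of the first copy by a path with $t_{j-1}$ edges. Thus $Y_D$ is a subdivision of the complete binary tree of depth $D$. We number its $2^D$ leaves so that first copies precede second copies.

The \emph{timer} on graphs $X_1,\dots,X_{2^D}$ consists of $k$ disjoint copies of $Y_D$, called \emph{lanes}, and the cones $\widehat X_q$. The apex $z_q$ of $\widehat X_q$ is called a \emph{terminal}. It is adjacent to the $k$ copies of the $q$-th leaf.

\begin{lemma}\label{lem:timeryes}
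Suppose that each $X_q$ is given a strategy that clears it in fewer than $t_0$ rounds. Then the timer can be cleared in at most $t_D$ rounds as follows. The given strategies are run in the order $q=1,\dots,2^D$. While the $q$-th one runs, the only additional shot is at $z_q$. All other rounds, including one after each run, use at most $3k$ hunters.
\end{lemma}
\begin{proof}
We act on all lanes simultaneously. By induction on $j$, we find a strategy of at most $t_j$ rounds after which the rabbit is outside the part of the timer built on $Y_j$, even if it may enter this part through the root at any time. For $j=0$, shoot at $z_q$ while running the strategy for $X_q$, and then spend one round shooting at $z_q$ and the leaf.

For $j\ge1$, let $u_0,\dots,u_\ell$, with $\ell=t_{j-1}$, be the path from the root of the first copy to the new root. To \emph{sweep} it is to shoot at $\{u_0,u_1\},\{u_1,u_2\},\dots,\{u_{\ell-1},u_\ell\}$ in turn. Handle the first copy, sweep the path, and handle the second copy. The last step takes at most $\ell$ rounds, during which the rabbit cannot get back to $u_0$. Then sweep the path again while shooting at the root of the second copy. The total is at most $4t_{j-1}$ rounds.
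\end{proof}

The next lemma says that the hunters cannot be slow on all the graphs $X_q$.

\begin{lemma}\label{lem:timerno}
If $K$ hunters clear the timer during a period $I$, then some $X_q$ is cleared during a subperiod of $I$ with at most $\Lambda$ rounds.
\end{lemma}
\begin{proof}
Suppose not. Then $I$, and every session of a cone $\widehat X_q$ contained in $I$, has more than $\Lambda$ rounds. Put $L=\Lambda/2=2t_D$. Cut $I$ into \emph{slots} of $L$ rounds, followed by a shorter remainder. A terminal is \emph{busy} in a slot if it is shot in at least $L/8$ of its rounds. At most $8K$ terminals are busy in each slot.

Let $C_0$ be the set of all terminals. For $i\ge1$, let $C_i$ be the set of terminals visited during slot $i$ by a safe walk in the timer that starts in the first round of $I$. Two consecutive slots contain no session. So, by Lemma \ref{lem:cone}, such a walk can be at any $z\in C_{i-1}$ in any round of slot $i$ in which $z$ is not shot. In the same way, a walk that visits a terminal in the last slot extends to the end of $I$. It therefore suffices to show that no $C_i$ is empty.

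Fix a slot $i$. Assign each subdivision vertex of $Y_D$ to the nearest node of the binary tree below it. The \emph{weight} of a node is the number of shots in the slot, over all lanes, at the node and at the vertices assigned to it. The total weight is at most $k^2L$. As long as possible, choose a lowest node whose remaining subtree has weight at least $kL/4$, call that node \emph{cut}, and discard that subtree. At most $4k$ nodes are cut. Every component of the binary tree minus the cut nodes has weight less than $kL/4$.

Let $z,z'$ be distinct non-busy terminals whose leaves lie in the same component. The route from $z$ to $z'$ along a lane has at most $2(t_0+\dots+t_{D-1})+3\le L/2$ vertices. Choose a lane and a starting round in the first half of the slot, and follow the route without stopping. This gives $kL/2$ walks. A shot on a lane hits at most one of them, and a shot at $z$ or $z'$ hits at most $k$. Fewer than $kL/4+2k\cdot L/8=kL/2$ walks are hit, so one is safe.

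Let $U$ be the set of terminals whose leaf shares a component with the leaf of a non-busy member of $C_{i-1}$. We have shown that all non-busy members of $U$ belong to $C_i$. Moreover, $U$ contains every member of $C_{i-1}$ that is not busy and whose leaf is not cut. Hence
\begin{equation}\label{eq:U}
|U|\ge|C_{i-1}|-12K,\qquad |C_i|\ge|U|-8K .
\end{equation}

The number of leaves in a component is the number of leaves below its top node, minus the numbers below the cut nodes hanging from it. There are at most $8k+1$ components. So $|U|$ is a sum of at most $12k+1$ terms $\pm2^j$ with $0\le j\le D$. There are at most $(2D+3)^{12k+1}$ such sums. By \eqref{eq:D}, some set $\{e+1,\dots,e+20K\}\subseteq[2^D]$ contains none of them.

Now $|C_0|>e+12K$. If $|C_{i-1}|>e+12K$, then \eqref{eq:U} gives $|U|>e$, hence $|U|>e+20K$, and hence $|C_i|>e+12K$. Thus no $C_i$ is empty.
\end{proof}

\medskip
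\noindent\textbf{Jobs.}
Let $F$ be a graph and put $\tau=3|V(F)|$. We use the parameters
\[
m=3K,\quad Q=2^Dm,\quad \rho=\lceil17KQ/\gamma\rceil,\quad M=33K\rho,\quad s=2\lceil\log_2(Q\nu)\rceil,
\]
and, for each \emph{type} $j\in[s]$,
\[
x_j=M^{2j},\qquad y_j=M^{s-j},\qquad \lambda_j=2\tau x_j .
\]
As $j$ grows, $y_j$ decreases and $x_jy_j$ increases, both by a factor $M$ per step. Put $\mu=K(2\lambda_s+2)$. A \emph{lone} vertex is one with no neighbor other than itself. We define three kinds of cones.
\begin{itemize}
\item A \emph{task} is the cone over the disjoint union of $F$ and $\tau$ lone vertices.
\item A \emph{unit of type $j$} is the cone over the disjoint union of $x_j$ tasks and $\mu$ lone vertices.
\item A \emph{job with key $S\subseteq[s]$} is the cone over the disjoint union of $y_j$ units of type $j$ for each $j\in S$.
\end{itemize}

The following lemma shows that the key of a job can be read from the times at which its tasks are done.

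\begin{lemma}\label{lem:key}
Consider a strategy with $K$ hunters, a session $I$ of a job with key $S$, and a set $S'\subseteq[s]$. For each $j\in S'$, let at most $\rho y_j$ periods of $2\lambda_j+2$ rounds be given, called \emph{windows of type $j$}. If every task session contained in $I$ meets a window, then $S\subseteq S'$.
\end{lemma}
\begin{proof}
Suppose that $i\in S\setminus S'$. Inside $I$, choose a session for each of the $y_i$ units of type $i$. Inside each of these, choose a session for each of the $x_i$ tasks of the unit.

A unit session has at least $\mu/K$ rounds, so it is at least as long as any window. If it meets a window, it therefore contains the first or the last round of that window. Hence a window meets at most $2K$ of the chosen unit sessions. The windows of types above $i$ together meet at most
\[
2K\rho\sum_{j>i}y_j\le\frac{4K\rho}{M}\,y_i<\frac{y_i}{2}
\]
of them. So more than $x_iy_i/2$ of the chosen task sessions meet a window of type below $i$.

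Consider a window of type $j$. At most $2K$ chosen task sessions contain its first or last round. Every other one that meets it lies inside it, and accounts for $\tau$ shots at its own lone vertices. So the window meets at most $2K+K(2\lambda_j+2)/\tau\le8Kx_j$ chosen task sessions. The windows of types below $i$ together meet at most
\[
8K\rho\sum_{j<i}x_jy_j\le\frac{16K\rho}{M}\,x_iy_i<\frac{x_iy_i}{2},
\]
a contradiction.
\end{proof}

\medskip
\noindent\textbf{Construction of $F'$.}
Give the pairs $(q,c)\in[Q]\times\Sigma$ distinct keys $S(q,c)\subseteq[s]$, all of size $s/2$. This is possible because $\binom{s}{s/2}\ge2^{s/2}\ge Q\nu$. No key contains another. The \emph{workload} $X_q$ is the disjoint union of $\rho$ jobs with key $S(q,c)$ for each letter $c\in\Sigma$.

Set $t_0=2\nu\rho sM^s\mu+1$, which determines $t_D$ and $\Lambda$. Split $X_1,\dots,X_Q$ into $m$ consecutive groups of $2^D$ workloads. Build a timer on each group, and take the cone over each timer. The apexes $g_1,\dots,g_m$ of these cones are the \emph{gates}.

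It remains to add two disjoint \emph{lines}. A line is an alternating sequence of \emph{doors} and \emph{cells} that begins and ends with a door. A door is a stable set of $k$ vertices. A \emph{room} is a stable set of $K\Lambda+1$ vertices. There are two kinds of cells.
\begin{itemize}
\item A \emph{station} is a room that is fully connected to the two neighboring doors.
\item A \emph{fuse of type $j$} consists of $2K$ disjoint \emph{strands}. A strand is a path on $\lambda_j$ vertices together with two rooms of its own. The first room is fully connected to the preceding door and to the first vertex of the path. The second room is fully connected to the last vertex of the path and to the following door.
\end{itemize}
The \emph{block} $(q,c)$ is a sequence of fuses. It consists of $\rho$ repetitions of the following pattern: for each $j\in S(q,c)$, in increasing order, $y_j$ fuses of type $j$.

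The cells of line $p\in\{1,2\}$ are, in order,
\[
\text{station }1,\ \text{link }1,\ \text{station }2,\ \text{link }2,\ \dots,\ \text{station }m,\ \text{link }m .
\]
Here \emph{link $i$} is a sequence of blocks. For each workload $X_q$ of the $i$-th timer, in increasing order of $q$, it lists the blocks $(q,c)$ as $c$ runs through the string $\sigma_p$. Finally, the gate $g_i$ is fully connected to station $i$ of both lines. This completes $F'$.

\begin{proposition}\label{pro:yes}
Let $(\sigma_1,\sigma_2)$ be a yes-instance. If $C$ hunters win on $F$ within $3|V(F)|$ rounds, then $\max(C+5,\,5k+1)$ hunters win on $F'$ within $3|V(F')|$ rounds.
\end{proposition}
\begin{proof}
Let $\pi$ be a common subsequence containing every letter once, and fix an occurrence of $\pi$ in each string.

We first describe how to clear a workload. Treat its jobs one at a time, taking the letters in the order $\pi$. In a job, treat the units in increasing order of type. In a unit, shoot at the lone vertices, one per round, and then treat the tasks one at a time. In a task, shoot at the lone vertices and then run the strategy for $F$. The apexes of the current job, unit and task are shot in every round.

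The rounds spent on the tasks of one unit of type $j$ form a \emph{burst of type $j$}. It lasts at most $2\tau x_j=\lambda_j$ rounds. The whole workload takes at most $\nu\rho\sum_jy_j(\mu+\lambda_j)<t_0$ rounds. So Lemma \ref{lem:timeryes} provides a strategy for each timer. In it, every burst is preceded and followed by a round that belongs to no burst.

Say that a line is \emph{sealed} at a door in some round if that door is shot and the rabbit cannot be further along the line. The seal can be moved to any later door at once. It can also be moved back across one cell, as follows. Shoot continually at both doors of the cell, and also at the gate if the cell is a station. Two more hunters then clear the cell, in at most as many rounds as it has vertices. Indeed, a station is cleared one vertex at a time. A strand is cleared by guarding the first vertex of its path while going through the first room, sweeping the path, and guarding the last vertex while going through the second room.

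We proceed in stages $i=m,m-1,\dots,1$. At the start of stage $i$, both lines are sealed at the end of link $i$, and the rabbit is not in the cones of $g_{i+1},\dots,g_m$. For $i=m$ this just means shooting at the last doors. The gate $g_i$ is shot throughout the stage, which has three steps.
\begin{enumerate}
\item Move both seals back to the beginning of link $i$.
\item Run the strategy for the $i$-th timer. On each line, the chosen occurrence of $\pi$ assigns a block $(q,c)$ to each workload $X_q$ of this timer and each letter $c$. Match the bursts of the corresponding $\rho$ jobs, in order, with the fuses of this block. The types agree, and successive bursts receive fuses that are further and further along link $i$.

In a round outside the bursts, seal each line just before the fuse of the next burst, or at the end of link $i$ if no burst remains. During a burst, do not shoot at the lines at all. A burst of type $j$ is too short for the rabbit to cross a fuse of type $j$, so the lines can be sealed again in the following round.
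\item Move both seals back to the doors preceding station $i$.
\end{enumerate}
The cones of the later gates stay free of the rabbit, since their stations lie beyond the seals. The cone of $g_i$ is cleared in step 2. So the next stage can start, and after stage 1 the rabbit has been shot.

Steps 1 and 3 use at most $3k+3$ hunters. A burst uses at most $C+5$, the five additional shots being at the gate, a terminal, and the apexes of a job, a unit and a task. Any other round of step 2 uses $2k+1$ hunters for the doors and the gate, and at most $\max(3k,4)=3k$ in the timer.

Each cell is cleared at most twice. The timers take at most $mt_D$ rounds in total, which is less than the number of vertices in stations. The strategy thus has at most $3|V(F')|$ rounds.
\end{proof}

\begin{proposition}\label{pro:no}
Let $(\sigma_1,\sigma_2)$ be a no-instance, and let $C\ge0$ be an integer with $C+k\le K$. If $h(F)>C$, then $h(F')>C+k$.
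\end{proposition}
\begin{proof}
Suppose that $C+k$ hunters win on $F'$ within $T$ rounds. Call a round a \emph{lapse} if fewer than $k$ of its shots are on the lines. In a lapse, every door has a vertex that is not shot. Every session of a task contains a lapse, since otherwise a copy of $F$ would be cleared by $C$ hunters.

Call a period $J\subseteq[T]$ \emph{quick} if it has at most $\Lambda$ rounds and some workload is cleared during $J$.

\begin{claim*}
Let $J=[a,b]$ be quick. Let $g,g'$ be distinct gates such that $g$ is not shot in round $a$ and $g'$ is not shot in round $b$. Then there is a safe walk on $J$ from $g$ to $g'$.
\end{claim*}
\begin{proof}
Every room has a vertex that is not shot during $J$. A rabbit in a room will always sit at such a vertex. On each line we send a rabbit from $g$ towards the station of $g'$, by the following rules, until $J$ ends. The two rabbits travel in the same direction, and the rules apply equally to both directions.

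Suppose that the rabbit is at the door leading to a station in round $u$, or at $g$ in round $u=a$. It moves into the station in round $u+1$. If this is the station of $g'$, it stays there. Otherwise it moves to the next door in the first lapse after round $u+1$.

Suppose that the rabbit is at the door leading to a fuse of type $j$ in round $u$. It chooses a strand and a round $u'\in[u+2,u+\lambda_j+1]$. It waits in the near room of the strand, steps onto the path in round $u'$, and runs without stopping into the far room. There are $2K\lambda_j$ choices. Each of the at most $K(2\lambda_j-1)$ shots in rounds $u+2,\dots,u+2\lambda_j$ spoils at most one of them, so some choice is safe. Call $[u,u+2\lambda_j+1]$ the \emph{window} of this fuse. The rabbit is in the far room by the end of the window, and it moves to the next door in the first lapse after the window.

If one of the two rabbits is in the station of $g'$ in round $b-1$, it can move to $g'$ and we are done. Assume that neither is.

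A \emph{segment} is a station or a block. A rabbit \emph{enters} a segment in the round in which it is at the door leading to it; the first station is entered in round $a$. Its \emph{visit} to the segment starts in that round and ends just before it enters the next segment, or in round $b$. For each line, the visits partition $J$. Mark round $b$, every round in which one of the rabbits enters a segment, and every round following such an entry. At most $1+4(m+3Q\nu)\le17Q\nu$ rounds are marked. The rules have three consequences.
\begin{itemize}
\item A visit to the station of $g'$, if there is one, consists of marked rounds.
\item Every lapse in a visit to another station is marked.
\item Every lapse in a visit to a block lies in the window of a fuse of that block.
\end{itemize}

Let $X_q$ be a workload cleared during $J$, and choose a session inside $J$ for each of its jobs. At most $17KQ\nu\le\gamma\nu\rho$ of these sessions contain a marked round. So, for all but at most $\gamma\nu$ letters $c$, one of the $\rho$ jobs with key $S(q,c)$ has a session $I_c\subseteq J$ with no marked round.

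Fix such a letter $c$ and one of the lines. The period $I_c$ lies within a single visit. It contains a task session, hence a lapse, so this is a visit to a block $(q',c')$. Every task session contained in $I_c$ meets a window of this block. Lemma \ref{lem:key} gives $S(q,c)\subseteq S(q',c')$, and therefore $(q',c')=(q,c)$.

Thus, on both lines, $I_c$ lies within a visit to a block $(q,c)$. In particular, the periods $I_c$ are pairwise disjoint. List their letters in chronological order, or in the reverse order if the rabbits travel backwards. The blocks $(q,\cdot)$ of line $p$ spell $\sigma_p$, so this list is a common subsequence of $\sigma_1$ and $\sigma_2$. It misses at most $\gamma\nu$ letters, a contradiction.
\end{proof}

We now build a safe walk on $[T]$. Put $b_0=0$. As long as possible, let $J_i=[a_i,b_i]$ be a quick period with $a_i>b_{i-1}$ and with $b_i$ minimum. Let $J_1,\dots,J_r$ be the periods obtained, where possibly $r=0$. Since $m\ge2K+2$, we can choose gates $g^0,\dots,g^r$ such that, for every $i\in[r]$, we have $g^{i-1}\ne g^i$, the gate $g^{i-1}$ is not shot in round $a_i$, and $g^i$ is not shot in round $b_i$. By the claim, the rabbit can go from $g^{i-1}$ to $g^i$ during $J_i$.

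Between $b_i$ and $a_{i+1}$ it stays in the cone of $g^i$. It likewise stays in the cone of $g^0$ until $a_1$, and in that of $g^r$ from $b_r$ on. Lemma \ref{lem:cone} allows this unless the period in question contains a session of the cone. Such a session would start after $b_i$ and, if $i<r$, end before $a_{i+1}$. By Lemma \ref{lem:timerno} it would contain a quick period, contrary to the choice of $J_{i+1}$ or of $r$. So the rabbit survives all $T$ rounds, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every fixed $k\ge10$, it is NP-hard to distinguish graphs with $h(G)\le10k$ from graphs with $h(G)>k^2$. This holds for simple bipartite graphs, and also for reflexive graphs.
\end{theorem}
\begin{proof}
Let $F_0$ be a single vertex with a loop, and let $F_{i+1}=F_i'$ for $0\le i<k$. For a yes-instance, Proposition \ref{pro:yes} shows by induction that $5k+5i$ hunters win on $F_i$ within $3|V(F_i)|$ rounds. For a no-instance, Proposition \ref{pro:no} shows by induction that $h(F_i)>ik$. So $h(F_k)\le10k$ in the first case and $h(F_k)>k^2$ in the second. By Lemma \ref{lem:bip}, the same holds for $B_{F_k}$.

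It remains to bound the size. We have $\log M=O(k\log k)$ and $s=O(k\log k+\log\nu)$. The numbers $K,Q,\rho,4^D,\nu,s,x_j,y_j$ are all at most $M^{O(s)}$. Hence $\lambda_j,\mu,t_0$ and $\Lambda$ are at most $\tau M^{O(s)}$. The graph $F'$ consists of $M^{O(s)}$ copies of $F$, sets of lone vertices, apexes, lanes, doors, rooms and paths, each of order at most $\tau M^{O(s)}$. So $|V(F')|\le M^{O(s)}|V(F)|$, and
\begin{equation}\label{eq:size}
\log|V(F_k)|=O\big(k^2\log k\,(k\log k+\log\nu)\big).
\end{equation}
For fixed $k$, the order of $F_k$ is polynomial in $\nu$. The graph can be written down in time polynomial in its order.
\end{proof}

\begin{corollary}\label{cor:hard}
The following hold for simple bipartite graphs and for reflexive graphs of order $n$.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm running in time $n^{f(h(G))}$, for any function $f$, approximates $h(G)$ within a constant factor, or even within a factor $o(h(G))$.
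\item Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$, no polynomial-time algorithm approximates $h(G)$ within a factor $(\log n)^{1/3-\varepsilon}$, for any fixed $\varepsilon>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, take a large constant $k$. On graphs with $h(G)\le10k$, the algorithm stops in polynomial time and returns a value at most $k^2$. It never returns such a value when $h(G)>k^2$. Running it with a polynomial time bound thus solves the problem of Theorem \ref{th:main}.

For the second statement, take $k=\lceil\log\nu\rceil+10$. By \eqref{eq:size}, the order $n$ of the graph satisfies $\log n=O(k^3\log^2k)$. The reduction takes quasi-polynomial time, and $(\log n)^{1/3-\varepsilon}$ is eventually smaller than the gap $k/10$.
\end{proof}

\section{Hunting the rabbit within a polynomial time limit}

Let $G$ be any graph of order $n$, with or without loops, and let now $k=h(G)$. The game on $G$ is the same as the game on $B=B_G$ in which the rabbit and the shots are in $V$ in odd rounds and in $V'$ in even rounds. We call this side \emph{active}. Fix a winning strategy $(W_t)$ with $k$ hunters for this game, with territories $R_t$, and put $R_0=V'$.

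Let $\cM$ be a maximal matching of $B$, so $|\cM|\le n$. Let $B^*$ be obtained from $B$ by contracting the edges of $\cM$. Its vertices are the elements of $\cM$ and the unmatched vertices, and the latter form a stable set. One hunter can guard a vertex of $B^*$, since at most one of the corresponding vertices of $B$ is active.

For $A\subseteq\cM$, let $\beta(A)$ be the least size of a set of vertices of $B^*$ that meets every path from $A$ to $\cM\setminus A$. Equivalently, $\beta(A)$ is the least order $|Y\cap Y'|$ of a separation $(Y,Y')$ of $B^*$ with $A\subseteq Y$ and $\cM\setminus A\subseteq Y'$. Two separations $(Y_1,Y_1')$ and $(Y_2,Y_2')$ have the same total order as $(Y_1\cup Y_2,Y_1'\cap Y_2')$ and $(Y_1\cap Y_2,Y_1'\cup Y_2')$. Hence $\beta$ is submodular.

Let $A_t$ be the set of edges of $\cM$ with no end in $R_t$. Then $A_0=\emptyset$, and $A_t=\cM$ for large $t$. The next lemma adapts the isoperimetric arguments of \cite{BL,BG} to the matching.

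\begin{lemma}\label{lem:growth}
For every $t\ge0$, $|A_{t+3}|\le|A_t|+6k-\beta(A_t)$.
\end{lemma}
\begin{proof}
By Menger's theorem, $B^*$ has $\beta(A_t)$ disjoint paths from $\cM\setminus A_t$ to $A_t$. We may assume that their inner vertices are unmatched, so each has at most one inner vertex.

Every $e\in\cM\setminus A_t$ has its active end in $R_t$. From there, the rabbit can go back and forth on $e$ for three rounds. If one of the paths starts at $e$, the rabbit can instead change ends if necessary, follow the path, and be on its last element in round $t+3$. This gives $|\cM\setminus A_t|+\beta(A_t)$ walks that end on distinct edges of $\cM$. Each of the at most $3k$ shots in rounds $t+1,t+2,t+3$ hits at most two of them.
\end{proof}

The following is the uncrossing argument of \cite{BS}.

\begin{lemma}\label{lem:uncross}
Let $\mathcal D$ be a family of subsets of $\cM$ that is closed under taking subsets. Suppose that there is a sequence $\emptyset=C_0,\dots,C_r=\cM$ with $\beta(C_i)\le6k$ and $C_i\setminus C_{i-1}\in\mathcal D$ for all $i\in[r]$. Then there is such a sequence that is strictly increasing.
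\end{lemma}
\begin{proof}
Choose a sequence minimizing $\sum_i(\beta(C_i)+1)$ and, subject to this, $\sum_i|C_i|$. Consecutive sets are then distinct. Let $1<i<r$. Replacing $C_i$ by $C_{i-1}\cup C_i$ enlarges none of the differences, so $\beta(C_{i-1}\cup C_i)\ge\beta(C_i)$ by minimality. By submodularity, $\beta(C_{i-1}\cap C_i)\le\beta(C_{i-1})$. Replacing $C_{i-1}$ by $C_{i-1}\cap C_i$ enlarges none of the differences either, so minimality forces $C_{i-1}\subseteq C_i$.
\end{proof}

\begin{theorem}\label{th:short}
Every graph $G$ of order $n$ satisfies $h(G,\,3n^2+5n)\le14\,h(G)$.
\end{theorem}
\begin{proof}
Call $t$ \emph{good} if $3$ divides $t$ and $\beta(A_t)\le6k$. Time $0$ is good, and so are all large multiples of $3$. At any other multiple $t$ of $3$ that is not good, Lemma \ref{lem:growth} gives $|A_{t+3}|<|A_t|$. Hence consecutive good times $t<t'$ satisfy $t'-t\le3n+3$.

Let $\mathcal D$ consist of all subsets of the sets $A_{t'}\setminus A_t$, for consecutive good times $t<t'$. The sets $A_t$ at good times form a sequence as in Lemma \ref{lem:uncross}. Let $\emptyset=C_0\subsetneq\dots\subsetneq C_r=\cM$ be the sequence that the lemma provides, so $r\le n$. Let $Z_i$ be a set of at most $6k$ vertices of $B^*$ meeting every path from $C_i$ to $\cM\setminus C_i$.

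The new strategy has $r$ phases. For phase $i$, take consecutive good times $t<t'$ with $C_i\setminus C_{i-1}\subseteq A_{t'}\setminus A_t$. Guard $Z_{i-1}\cup Z_i$ throughout the phase. Wait for one or two rounds, so that the parity is right, and then replay $W_{t+1},\dots,W_{t'}$. Together with $W_{t'-1}$, also shoot at the partners of the matched vertices of $W_{t'}$. A phase uses at most $14k$ hunters and at most $3n+5$ rounds.

We show by induction that, after phase $i\ge1$, a surviving rabbit is in a component of $B^*-Z_i$ containing an element of $\cM\setminus C_i$. For $i=r$ this means that no rabbit survives.

During phase $i$ the rabbit stays in one component $Y$ of $B^*-(Z_{i-1}\cup Z_i)$. This component contains no element of $C_{i-1}$, by induction or because $C_0=\emptyset$. If it contains an element of $\cM\setminus C_i$, we are done. Otherwise, all elements of $\cM$ in $Y$ belong to $A_{t'}\setminus A_t$.

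In that case, let $v_t$ be the position of the rabbit just before the replay, and let $v_{t+1},\dots,v_{t'}$ be its positions during the replay. One of $v_t,v_{t+1}$ is matched. If $v_t$ is matched, then $v_t\in R_t$. If $v_{t+1}$ is matched, then its partner is in $R_t$. In both cases $v_{t+1}\in R_{t+1}$, and hence $v_u\in R_u$ for $t<u\le t'$.

The edges of $A_{t'}$ have no end in $R_{t'}$. So $v_{t'}$ is unmatched, and therefore $v_{t'-1}$ is matched. The partner of $v_{t'-1}$ lies in $N(R_{t'-1})\setminus R_{t'}$, hence in $W_{t'}$. Thus $v_{t'-1}$ was shot, a contradiction.
\end{proof}

\begin{corollary}
Given $G$ and an integer $\ell$, the promise problem of distinguishing $h(G)\le\ell$ from $h(G)>14\ell$ is in NP. In particular, the problem of Theorem \ref{th:main} is NP-complete for every fixed $k\ge140$.
\end{corollary}
\begin{proof}
A strategy with at most $14\ell$ hunters that wins within $3n^2+5n$ rounds is a certificate. It is checked by computing the territories.
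\end{proof}

\section{A polylogarithmic approximation}

We keep the notation of Section 5. For a set $U$ of vertices of a graph and $\theta<1$, a \emph{$\theta$-separator of $U$} is a set of vertices whose removal leaves at most $\theta|U|$ members of $U$ in each component.

\begin{lemma}\label{lem:sep}
For every $Y\subseteq V(B^*)$, the graph $B^*[Y]$ has a $\frac12$-separator of $\cM\cap Y$ with at most $6k$ vertices.
\end{lemma}
\begin{proof}
The set $\cM\cap Y$ is a maximal matching of the subgraph of $B$ that corresponds to $Y$, and our strategy also wins on this subgraph. So we may define $A_t$ and $\beta$ there and apply Lemma \ref{lem:growth}.

Let $u=|\cM\cap Y|$, which we may assume is positive. Choose $t$ with $|A_t|<\lceil u/2\rceil\le|A_{t+3}|$. Then $\beta(A_t)+\lceil u/2\rceil-|A_t|\le6k$. Take $\beta(A_t)$ vertices separating $A_t$ from the rest of the matching, together with $\lceil u/2\rceil-|A_t|$ matching edges outside $A_t$.
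\end{proof}

We use the following result of Feige, Hajiaghayi and Lee \cite{FHL}. There are a constant $\theta<1$ and a randomized polynomial-time algorithm that, given a graph of order $n$ and a set $U$ of vertices, finds a $\theta$-separator of $U$ whose size is $O(\sqrt{\log n})$ times that of a smallest $\frac12$-separator of $U$. We apply it recursively, as is done for pathwidth in \cite{BGHK}.

\begin{theorem}\label{th:approx}
A winning strategy with $O(h(G)\log^{3/2}n)$ hunters can be found in randomized polynomial time.
\end{theorem}
\begin{proof}
For every connected subgraph $B^*[Y]$ met in the recursion, we construct a strategy that hits any rabbit staying in $Y$. If $Y$ contains no element of $\cM$, it is a single vertex, and we shoot at it. Otherwise, we compute a $\theta$-separator $Z$ of $\cM\cap Y$ in $B^*[Y]$. By Lemma \ref{lem:sep}, it has size $O(k\sqrt{\log n})$. We guard $Z$, for at least one round, while treating the components of $B^*[Y]-Z$ one after another. A surviving rabbit would stay in one component, so it is hit.

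Apply this to the components of $B^*$ in turn. The recursion has depth $O(\log n)$, and one separator per level is guarded at any time.
\end{proof}

\section{Concluding remarks}

Assuming that NP has no randomized quasi-polynomial algorithms, the best approximation ratio for $h(G)$ lies between $(\log n)^{1/3-\varepsilon}$ and $O(\log^{3/2}n)$. We have not determined the exponent.

We also do not know whether the quadratic gap of Theorem \ref{th:main} is optimal. In our construction, each level permanently occupies a few hunters in a yes-instance, and adds $k$ hunters in a no-instance. With $O(k)$ hunters, this limits the gap to order $k^2$. Is there a function $f$, perhaps a quadratic one, such that $h(G)\le k$ can be distinguished from $h(G)>f(k)$ in polynomial time for every fixed $k$?

The constant $14$ in Theorem \ref{th:short} was not optimized. It cannot be replaced by $1$ for any polynomial time limit \cite{ASS}, and it would be interesting to find its best value. Finally, our fuses rely on parallel strands, so the existence of a constant-factor approximation on trees remains open.

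\end{document}
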